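# Sum rules for the spinon number and geometric convergence of the spinon expansion of $S(q,\omega)$ in the one-dimensional $S=1/2$ Heisenberg antiferromagnet at zero temperature

Claude

*Autonomous unpublished manuscript*

**Abstract.** The distribution of the $T=0$ spectral weight of the Heisenberg chain over all spinon sectors is studied without evaluating form factors. A spin operator creates on average exactly $8/3$ spinons. The mean spinon number in the first frequency moment is also obtained in closed form. Combined with published data, these sum rules confine the 8-spinon share, which has not been calculated directly. The weight of states with $2n$ or more spinons is shown to decrease at least geometrically in $n$, for every local operator.

PACS numbers: 75.10.Jm, 75.40.Gb

## I. Introduction

At $T=0$ the dynamic structure factor

$$S(q,\omega)=\sum_l e^{-iql}\int_{-\infty}^{\infty}dt\,e^{i\omega t}\langle S^z_l(t)S^z_0\rangle \tag{1}$$

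of the infinite chain

$$H=\sum_l \mathbf S_l\cdot\mathbf S_{l+1} \tag{2}$$

is a sum of nonnegative parts $S^{(2n)}(q,\omega)$, one for each even number $2n$ of spinons [1,2]. All parts have the lower boundary $\omega_L(q)=(\pi/2)|\sin q|$.

Fledderjohann, Mütter, Karbach, and Müller [3] used rings of up to 28 sites to estimate the effect of the parts with $n\ge2$ on

$$K_r(q)=\int_0^\infty\frac{d\omega}{2\pi}\,\omega^rS(q,\omega),\qquad \tilde S(q,\tau)=\int_0^\infty\frac{d\omega}{2\pi}\,e^{-\omega\tau}S(q,\omega). \tag{3}$$

These include the integrated intensity $I=K_0$ and the susceptibility $\chi=2K_{-1}$. The 2-spinon share of the total intensity was afterwards corrected from 82.18% to 72.89% [4]. Caux and Hagemans [5] attributed $27\pm1\%$ of $K_1$ to four spinons.

The most complete results are those of McCulloch and Osborne [6]. They corrected the 4-spinon share of $K_1$ to 23.04% and found about 4.7% for six spinons by quasi-Monte Carlo integration. They also showed that the shares of two, four, and six spinons in $K_1(q)$ do not depend on $q$. About 1% of the weight remains unassigned.

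Each of these calculations treats a fixed sector. How is the remaining weight divided, and how fast does the series converge? We define the shares $a_n$, $w_n$, $c_n$ of the $2n$-spinon states by

$$\int_0^{2\pi}\frac{dq}{2\pi}I^{(2n)}(q)=\frac{a_n}{4},\qquad K_1^{(2n)}(q)=w_nK_1(q),\qquad \chi^{(2n)}(0)=c_n\chi(0). \tag{4}$$

We show that $w_n=nc_n/\bar n$ for all $n$ and $q$, where $\bar n=\sum nc_n=\frac83\ln2-\frac23$. The main results are the two sum rules

$$\sum_n n\,a_n=\frac43, \tag{5}$$

$$\sum_n n^2c_n=\frac89\Big[13\zeta(3)+\frac{73}{45}\pi^2-\frac23\pi^2\ln2-23\ln2-\frac{28}{3}\Big]=1.6008775\ldots, \tag{6}$$

and a bound valid for every operator $A$ on $m$ adjacent sites. If $\sigma_A(n)$ is the squared norm of the part of $A|0\rangle$ with at least $2n$ spinons, then

$$\sigma_A(n)\le 3\cdot4^m\,e^{-n/820}\,\|A\|^2,\qquad \|A\|^2\equiv2^{-m}\,\mathrm{tr}\,A^\dagger A. \tag{7}$$

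We take as given the spinon description of the infinite chain on which Refs. [3–6] rest, as stated in Sec. II. Equations (5)–(7) use no numerical input.

## II. Spinon measure

A spinon of rapidity $\beta$ has momentum $p(\beta)=2\arctan e^{\pi\beta}$ and energy $\epsilon(\beta)=p'(\beta)/2=\pi/(2\cosh\pi\beta)$. On a state with rapidities $\beta_1,\dots,\beta_{2n}$ we set

$$P(u)=\sum_jp(u-\beta_j),\qquad E(u)=\tfrac12P'(u),\qquad U(u)=e^{iP(u)}. \tag{8}$$

The spinon number is counted by

$$\int_{-\infty}^\infty E(u)\,du=\pi n. \tag{9}$$

We use three results of the vertex-operator solution [2], in the isotropic limit.

(i) The vacuum $|0\rangle$ and the $2n$-spinon scattering states are complete for local excitations. $U(u)$ is the normalized transfer matrix, $U(0)$ is the translation, and $E(0)$ is the excitation energy.

(ii) For each real list $\mathbf u=(u_1,\dots,u_m)$ of inhomogeneities, the $m$-spin matrices $A$ have a $*$-representation $A[\mathbf u]$ on this space. For $\mathbf u=0$ it gives the ordinary local operators. Let $\Pi$ be the spin exchange, $R(x)=(x+i\Pi)/(x+i)$, and $\check R=\Pi R$. Then

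$$(A\otimes1)[\mathbf u,v]=A[\mathbf u],\qquad (1\otimes A)[v,\mathbf u]=U(v)A[\mathbf u]U(v)^{-1}, \tag{10}$$

$$A[\dots,u_{j+1},u_j,\dots]=(\check R^{-1}A\check R)[\dots,u_j,u_{j+1},\dots], \tag{11}$$

where $\check R=\check R_{j,j+1}(u_{j+1}-u_j)$. The vacuum expectation values are the inhomogeneous correlation functions.

(iii) The lattice boost [2,7] is unitary, fixes $|0\rangle$, and shifts all $\beta_j$ and all $u_j$ by a common amount.

The matrix $\check R$ commutes with $S_1^z+S_2^z$, so (10) and (11) give $[1-U(v)]S^z[u]|0\rangle=[1-U(u)]S^z[v]|0\rangle$. Since $U(0)\ne1$ for almost all rapidities, there is a single non-normalizable wave function $Q$ such that

$$S^z[u]|0\rangle=[1-U(u)]Q. \tag{12}$$

Let $d\mu$ be $|Q|^2$, summed over spin labels, times the rapidity measure. It is the spectral measure of the half-chain magnetization, or of the six-vertex height function (compare Ref. [8]). By (12),

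$$S(q,\omega)=8\pi^2(1-\cos q)\int d\mu\;\delta_{2\pi}\big(q-P(0)\big)\,\delta\big(\omega-E(0)\big). \tag{13}$$

By (iii), the spectral measure $|1-U(u)|^2d\mu$ of $S^z[u]|0\rangle$ is the shift of $|1-U(0)|^2d\mu$. Hence $\mu$ is shift invariant. In the $2n$-spinon sector it factorizes as $d\mu_n=d\rho_n\,db$, where $b$ is a common shift and $\rho_n$ is a measure on the rapidity differences.

We can now integrate over $b$ in every sector, as Ref. [6] did for $n\le3$. The momentum $P(0)$ runs monotonically between $0$ and $2\pi n$ at the rate $2E(0)$. For $0<q<2\pi$ it passes through the $n$ values $q+2\pi s$, at energies $E_s$. Therefore

$$\int\frac{d\omega}{2\pi}\,g(\omega)S^{(2n)}(q,\omega)=2\pi(1-\cos q)\int d\rho_n\sum_{s=0}^{n-1}\frac{g(E_s)}{E_s}. \tag{14}$$

Put $c_n=8\pi\int d\rho_n$; Sec. IV shows that this agrees with (4). Then

$$K_1^{(2n)}(q)=\tfrac14nc_n(1-\cos q),\qquad \int d\mu_n\,E(0)=\tfrac18nc_n. \tag{15}$$

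The known first moment [9], $K_1=\frac23(\ln2-\frac14)(1-\cos q)$, gives $\sum nc_n=\bar n=1.1817258\ldots$ and $w_n=nc_n/\bar n$.

Further information on $\mu$ comes from static correlations. Write $U_j=U(u_j)$ and $V_m=\langle(S^z_1+\dots+S^z_m)^2[\mathbf u]\rangle$. By (10) and (12), the sum of $m$ spins creates the state $(1-U_1\cdots U_m)Q$. For $m=3,4$ it follows that

$$C_m\equiv\tfrac12\big[V_m-V_2(u_1,u_2)-V_{m-2}(u_3,\dots,u_m)\big]=-\int d\mu\,(1-U_1U_2)(1-U_3\cdots U_m). \tag{16}$$

We shall continue (16) in $u_2$ and $u_4$ to $\mathrm{Im}\,u=1$, where $U(u+i)=U(u)^{-1}$. To justify this, note that $U(u)$ is analytic with $|U|\le1$ in the strip $0\le\mathrm{Im}\,u\le1$. Thus $1-U$ is the Poisson integral of its boundary values. These have norm $1/2$ in $L^2(\mu)$, and by (11) and (12) they are Lipschitz continuous in that norm. Hence $1-U(u)$ is analytic in the strip and continuous on its closure as an element of $L^2(\mu)$.

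The Lipschitz bound and Fatou's lemma also give $E(u)\in L^2(\mu)$. Since $E(u+s)\le e^{\pi|s|}E(u)$, the difference quotients used below converge in $L^2(\mu)$.

The left side of (16) is known in terms of one even function [10]:

$$\Omega(ix)=\tfrac12-(1+x^2)f(x),\qquad f(x)=2\int_0^\infty h(k)\cos kx\,dk,\qquad h(k)=\frac1{e^k+1}. \tag{17}$$

Its meromorphic continuation satisfies

$$\Omega(\lambda\pm1)=\frac{3/2-\lambda(\lambda\pm2)\Omega(\lambda)}{\lambda^2-1},\qquad \Omega_0\equiv\Omega(0)=\tfrac12-2\ln2. \tag{18}$$

In particular, $\Omega(1+d)=-\frac32+2\Omega_0d+O(d^2)$.

Let $\lambda_{ij}=-i(u_i-u_j)$, $\Omega_{ij}=\Omega(\lambda_{ij})$, and $g_{ij}^k=1+1/(\lambda_{ik}\lambda_{jk})$. Sato, Shiroishi, and Takahashi [11] determined the generating function of $S^z_1+\dots+S^z_m$. Its second-order terms are

$$V_1=\tfrac14,\qquad V_2=\tfrac12+\tfrac13\Omega_{12},\qquad V_3=\tfrac34+\tfrac13\sum_{i<j}\Omega_{ij}g^k_{ij},$$

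$$V_4=1+\frac13\sum_{i<j}\Omega_{ij}g^k_{ij}g^l_{ij}+\frac29\sum_{(ij|kl)}\Omega_{ij}\Omega_{kl}\,\frac{\lambda_{ik}\lambda_{jl}+\lambda_{il}\lambda_{jk}+2}{\lambda_{ik}\lambda_{il}\lambda_{jk}\lambda_{jl}}. \tag{19}$$

Here $k,l$ are the indices other than $i,j$, and the last sum runs over the three pairings.

## III. Integrated intensity

Take $m=3$ and $(u_1,u_2,u_3)=(x,\,x-\eta+i,\,0)$, and put $z=-ix$, $d=i\eta$. Then $U_1U_2=1+2dE(x)+o(d)$, so (16) gives

$$C_3=2d\int d\mu\,E(x)[1-U(0)]+o(d).$$

On the other hand, (19) gives

$$6C_3=\frac{\Omega(1+d)}{z(z+1+d)}+\Omega(z)\Big[1+\frac1{(1+d)(z+1+d)}\Big]+\Omega(z+1+d)\Big[1-\frac1{(1+d)z}\Big].$$

We differentiate at $d=0$, remove the shifted arguments with (18), and write $\Omega(z)=\frac12+(z^2-1)\phi(z)$, so that $\phi(z)=f(x)$. The result is

$$12\int d\mu\,E(x)[1-U(0)]=-(z^2+z-2)\phi'+\Big(\frac2z+\frac2{z+1}-4z-2\Big)\phi+\frac{2\Omega_0}{z(z+1)}-\frac1z .$$

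The real part is the part even in $z$, and $2\,\mathrm{Re}[1-U(0)]=|1-U(0)|^2$. Thus

$$\langle0|S^zE(x)S^z|0\rangle=\frac16\Big[-xf'-2f+\frac{2(f-\Omega_0)}{1+x^2}\Big]. \tag{20}$$

At $x=0$ this equals $-\Omega_0/3$, the zone average of $K_1(q)$, as it must.

From (17) we have

$$\int f\,dx=-\int xf'\,dx=\pi,\qquad \int\frac{f\,dx}{1+x^2}=2\pi\int_0^\infty he^{-k}dk=2\pi(1-\ln2). \tag{21}$$

The logarithms cancel in the integral of (20), which equals $\pi/3$. By (9), that integral is also $(\pi/4)\sum na_n$. This establishes (5): the state $S^z_l|0\rangle$ contains on average $8/3$ spinons.

Reference [6] gives $a_1=72.8913\%$, $a_2=21.8981\%$, and $a_3=4.335(11)\%$. Here and below, 6-spinon values include the soft-spinon tail extrapolated in that work, and the quoted errors are its sampling errors only. Subtracting these sectors from (5) and from $\sum a_n=1$ leaves

$$\sum_{n\ge4}a_n=0.875(11)\%,\qquad \sum_{n\ge4}(n-4)a_n=0.139(11)\%. \tag{22}$$

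Ten or more spinons therefore carry at most $0.14(1)\%$ of the total intensity. Eight spinons carry at least $0.74(2)\%$.

## IV. Susceptibility

Equation (14) with $g=2/\omega$ reads

$$\chi^{(2n)}(q)=4\pi(1-\cos q)\int d\rho_n\sum_{s=0}^{n-1}E_s^{-2}.$$

Let $q\to0^+$ at fixed rapidity differences. On the branch $s=0$ all spinon momenta tend to zero, and $E_0/q\to\pi/2$. On the other branches $E_s$ has a positive limit.

Since $E_s\ge\omega_L(q)$ and $\sum nc_n<\infty$, dominated convergence applies to the integral and to the sum over $n$. The same argument works for $g=1$. We obtain

$$\chi^{(2n)}(q)\to\frac{c_n}{\pi^2},\qquad \frac{I^{(2n)}(q)}{q}\to\frac{c_n}{4\pi}. \tag{23}$$

The known value [12] $\chi(q\to0)=1/\pi^2$ then gives

$$\sum_nc_n=1. \tag{24}$$

Each sector thus has the same share $c_n$ in the uniform susceptibility and in the initial slope of $I(q)$. For two spinons this share is $0.8426$ [4].

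The $n$ branches contribute equally to $K_1^{(2n)}$. As $q\to0$, exactly the fraction $(n-1)/n$ of this moment therefore stays at nonzero frequency. This explains, sector by sector, the observation [3] that the higher moments at small $q$ come from non-2-spinon states.

## V. Frequency moments

The sum rule (6) follows from the function

$$F(x)=8\int d\mu\,E(x)E(0).$$

Indeed, (9) and (15) give $\int F\,dx=\pi\sum n^2c_n$.

To calculate $F$, take $m=4$ in (16) with

$$\mathbf u=\big(x+\tfrac\eta2,\;x-\tfrac\eta2+i,\;-\tfrac\eta2,\;\tfrac\eta2+i\big).$$

Then $U_1U_2=1+2dE(x)+o(d)$ and $U_3U_4=1-2dE(0)+o(d)$. Hence $2C_4=d^2F(x)+o(d^2)$.

The differences are $\lambda_{12}=-1-d$, $\lambda_{34}=-1+d$, $\lambda_{13}=z-d$, $\lambda_{24}=z+d$, $\lambda_{14}=z-1$, and $\lambda_{23}=z+1$. Put $y=z^2-1$. The pairings $(12|34)$, $(13|24)$, $(14|23)$ in (19) contribute $2C_4=X_1+X_2+X_3$, with

$$X_1=\frac{3\sum_\pm(2z^2+1\mp2d)\,\Omega(1\pm d)+2(2z^2+1-d^2)\,\Omega(1+d)\Omega(1-d)}{9(z^2-d^2)y},$$

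$$X_2=\frac13\sum_\pm\Omega(z\mp d)\Big[1-\frac{3\pm2zd}{(1-d^2)y}\Big]-\frac{2(4-z^2-d^2)}{9(1-d^2)y}\,\Omega(z-d)\Omega(z+d),$$

$$X_3=\frac13\sum_\pm\Omega(z\mp1)\Big[1+\frac{1\pm2z+2d^2}{(1-d^2)(z^2-d^2)}\Big]+\frac{2(1-z^2+2d^2)\,\Omega(z-1)\Omega(z+1)}{9(1-d^2)(z^2-d^2)}.$$

Using (18), and writing $\Omega$ for $\Omega(z)$, the coefficients of $d^2$ are

$$X_1:\quad-\frac{3z^2+1}{2z^4y}-\frac{8\Omega_0[3+(2z^2+1)\Omega_0]}{9z^2y},$$

$$X_2:\quad\frac{(z^2-4)\Omega''+4z\Omega'-6\Omega}{3y}+\frac{2\big[(z^2-4)(\Omega\Omega''-\Omega'^2)+(z^2-3)\Omega^2\big]}{9y},$$

$$X_3:\quad\frac{9z^2+3+2z^2(z^2+3)\Omega}{3z^4y}+\frac{2(1+2z^2-z^4)}{9z^4y^2}\Big[\frac94-3z^2\Omega+z^2(z^2-4)\Omega^2\Big].$$

Their sum, expressed through $f(x)$ and $f_0=2\ln2$, is

$$F=\tfrac29F_1+\tfrac29F_2+\tfrac89F_3-\tfrac83F_4, \tag{25}$$

where

$$F_1=(x^2+1)(x^2+4)(f'^2-ff''),\qquad F_2=2(x^2+4)f''+14xf'+15f,$$

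$$F_3=\frac{(f-2)^2-(f_0-2)^2}{x^2},\qquad F_4=\frac{f^2-f-2xf'-f_0^2+2f_0-\frac14}{1+x^2}.$$

As a check, $F(0)=1-\frac23\Omega_0$. This is eight times the mean square of the local spin current, as the continuity equation requires. At large $x$, $F\simeq\bar n^2/x^2$, which reflects the soft-spinon tails seen in Ref. [6].

It remains to integrate the four terms. For $F_1$, integration by parts and Parseval's formula give

$$\int F_1\,dx=\int\big[2(x^4+5x^2+4)f'^2-(6x^2+5)f^2\big]dx=4\pi\int_0^\infty\big[2k^2(h''^2+5h'^2+4h^2)-2h'^2-5h^2\big]dk .$$

The integrand becomes linear in $h$ through the identities

$$h^2=h+h',\qquad 6h'^2=h'''-h',\qquad 30h''^2=h^{(5)}-h'.$$

The integrals of $h$, $kh$, and $k^2h$ are $\ln2$, $\pi^2/12$, and $\frac32\zeta(3)$. Hence

$$\int F_1\,dx=4\pi\Big[12\zeta(3)-\frac{47}{45}\pi^2-5\ln2+\frac23\Big].$$

Equation (21) and integration by parts give $\int F_2\,dx=5\pi$.

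For $F_3$ we use $\int(1-\cos kx)x^{-2}dx=\pi|k|$ and $\int_0^\infty\ln^2(1+e^{-k})\,dk=\zeta(3)/4$. These give

$$\int\frac{f-f_0}{x^2}dx=-\frac{\pi^3}6,\qquad \int\frac{f^2-f_0^2}{x^2}dx=-4\pi\iint h(k)h(l)\max(k,l)\,dk\,dl=\pi\zeta(3)-\frac23\pi^3\ln2,$$

so that $\int F_3\,dx=\pi[\zeta(3)+\frac23\pi^2(1-\ln2)]$.

For $F_4$ we use $\int\cos kx\,(1+x^2)^{-1}dx=\pi e^{-|k|}$. This gives

$$\int\frac{xf'\,dx}{1+x^2}=2\pi\Big(\frac{\pi^2}{12}-1\Big),$$

$$\int\frac{f^2\,dx}{1+x^2}=2\pi\iint h(k)h(l)\big(e^{-k-l}+e^{-|k-l|}\big)dk\,dl=2\pi\Big(1+2\ln^22-\frac{\pi^2}6\Big).$$

Together with (21), these yield $\int F_4\,dx=\pi[\frac{15}4+6\ln2-\frac23\pi^2]$.

Inserting the four integrals into (25) establishes (6). At every $q$, the mean spinon number in the first moment is therefore $2\sum nw_n=2.70938\ldots$.

We now know the average of every quadratic polynomial in $n$ with the weights $c_n$. Suppose that $c_1,\dots,c_{j-1}$ are given. Then $c_j$ is confined by averaging the inequalities

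$$j+1-n\le\delta_{nj}\le\tfrac12(n-j-1)(n-j-2),\qquad n\ge j. \tag{26}$$

Two further inequalities, valid for $n\ge3$, need only $c_1$ and $c_2$:

$$(n-3)(5-n)\le\delta_{n4}\le n-3,\qquad n\,\mathbf 1_{n\ge5}\le\tfrac52(n-3)(n-4). \tag{27}$$

The resulting bounds are listed in Table I.

**Table I.** Shares of $K_1(q)$ in percent, valid for all $q$. The inputs and the last column are from Ref. [6]. Bounds without error bars are rounded outward and assume that the inputs are accurate to the digits shown.

| Spinons | Inputs | Lower bound | Upper bound | Direct evaluation |
|---|---|---|---|---|
| 2 | none | 69.24 | 71.61 | 71.3030 |
| 4 | $w_1$ | 22.51 | 23.12 | 23.0421 |
| 6 | $w_1,w_2$ | 4.61 | 4.73 | 4.702(10) |
| 8 | $w_1,w_2$ | 0.74 | 1.05 | not available |
| 8 | $w_1,w_2,w_3$ | 0.80(3) | 0.83(4) | not available |
| 10 or more | $w_1,w_2$ | | 0.19 | not available |

The first three rows are independent tests of (6). The second row excludes the value $27\pm1\%$ using only the 2-spinon result, which confirms the correction made in Ref. [6]. The last three rows divide up the weight that was left unassigned there.

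## VI. High spinon numbers

Convergence rates of form-factor series are usually sought by estimating the multiple integrals, as Kozlowski did for the sinh-Gordon model [13]. We instead bound nested commutators, in the spirit of Araki [14]. The additional difficulty is that spinon number is an integral over the whole rapidity axis. The derivation of (7) has three steps.

First, we represent multiplication by $E(v)$ through finite matrices. Let $B$ act on $M$ spins with list $\mathbf u$, and append a spin $a$. Equations (10) and (11) give

$$U(v)B[\mathbf u]U(v)^{-1}=Y(v)[\mathbf u,v],$$

where

$$Y=T^{-1}BT,\qquad T(v)=R_{a1}(v-u_1)\cdots R_{aM}(v-u_M).$$

Append a second spin $b$. On the list $(\mathbf u,v,v+\eta)$, the same operator with $v$ replaced by $v+\eta$ is represented by $\check R_{ab}(\eta)^{-1}Y(v+\eta)\check R_{ab}(\eta)$.

The state $\eta^{-1}[U(v+\eta)-U(v)]B[\mathbf u]|0\rangle$ is therefore created by a matrix on $M+2$ spins. As $\eta\to0$, this matrix tends to

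$$D_vB=Y'(v)+i[\Pi_{ab},Y(v)]. \tag{28}$$

Start from $A$ and repeat this construction $k$ times. Each step appends $(v_l,v_l)$ to the list. We have $|U'|=2E$, and the squared operator norm of an $M$-spin matrix is at most $2^M\|B\|^2$. Fatou's lemma then gives

$$\int d\sigma\prod_{l=1}^k4E(v_l)^2\le2^{m+2k}\,\|D_{v_k}\cdots D_{v_1}A\|^2, \tag{29}$$

where $\sigma$ is the spectral measure of $A|0\rangle$.

Second, we bound $D_v$ in the mean over $v$. Let

$$\nu(v)=\sum_{j=1}^M\frac1{1+(v-u_j)^2},\qquad \int\nu\,dv=\pi M.$$

The matrix $R(x)$ is unitary, and $R^{-1}R'=i(1-\Pi)/(1+x^2)$. Hence $T^{-1}T'=iG$ with $0\le G\le2\nu$. It follows that $\|Y'\|=\|[Y,G-\nu]\|\le2\nu\|B\|$, and so

$$\int\frac{\|Y'\|^2}{1+\nu}\,dv\le4\pi M\|B\|^2. \tag{30}$$

Since $B$ commutes with $\Pi_{ab}$, the other term of (28) obeys

$$\|[\Pi_{ab},Y]\|\le2\|Y-B\|\le2\|B(T-1)\|+2\|(T-1)B\|. \tag{31}$$

Now $T(v)$ is analytic in the upper half plane, and

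$$T=1-\frac iv\sum_j(1-\Pi_{aj})+O(v^{-2}).$$

Closing the contour there yields the identity

$$\int(2-T-T^\dagger)\,dv=2\pi\sum_{j=1}^M(1-\Pi_{aj}). \tag{32}$$

The integrand equals both $(T-1)^\dagger(T-1)$ and $(T-1)(T-1)^\dagger$. The normalized trace of $\Pi_{aj}$ over the spin $a$ is $1/2$. Hence $\|B(T-1)\|^2$ and $\|(T-1)B\|^2$ each integrate to $\pi M\|B\|^2$.

Combining this with (30) and (31) by Minkowski's inequality, we obtain

$$\int\frac{\|D_vB\|^2}{1+\nu(v)}\,dv\le(2+4)^2\pi M\|B\|^2=36\pi M\|B\|^2. \tag{33}$$

The bound is linear in $M$ and holds for any positions $u_j$.

Third, we bound the same weighted integral from below on spinon states. Consider a state with $2n'\ge2n$ spinons, and let $M\le n$. Let $\Lambda$ be the union of the unit intervals centered at its rapidities. Then $|\Lambda|\le2n'$, and

$$\int_\Lambda2E\,dv\ge2n'\,[p(\tfrac12)-p(-\tfrac12)]\ge4n'.$$

The Cauchy–Schwarz inequality gives

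$$\int\frac{4E(v)^2}{1+\nu(v)}\,dv\ge\frac{(4n')^2}{2n'+\pi M}\ge3n. \tag{34}$$

To combine the steps, choose $k=\lfloor n/820-m/2\rfloor$ and suppose $k\ge1$. All lists then have at most $m+2k\le n/410$ entries.

Divide (29) by $\prod_l[1+\nu_l(v_l)]$, where $\nu_l$ belongs to the list present before step $l$. Integrate over $v_k$, then $v_{k-1}$, and so on. Applying (34) on the left and (33) on the right at each stage gives

$$(3n)^k\,\sigma_A(n)\le2^m\Big(\frac{144\pi n}{410}\Big)^k\|A\|^2 .$$

Since $48\pi/410<1/e$, we have $\sigma_A(n)\le2^me^{-k}\|A\|^2$. For $k\le0$ this inequality is trivially true. Finally, $k\ge n/820-m/2-1$, which proves (7).

For $A=S^z$ the result reads

$$\sum_{l\ge n}a_l\le12\,e^{-n/820}.$$

The energy of $2n$ spinons is at most $\pi n$. Averaging $K_1^{(2n)}\le\pi nI^{(2n)}$ over $q$ therefore gives $w_n\le\pi na_n/\bar n$. For all $q$ and all $r\ge1$, we conclude that

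$$w_n\le36\,n\,e^{-n/820},\qquad K_r^{(2n)}(q)\le(\pi n)^{r-1}w_nK_1(q). \tag{35}$$

The spinon expansion of every such moment thus converges geometrically, uniformly over the zone. Equation (7) applies equally to bond operators and other multi-spin operators.

The constant $1/820$ is far from optimal, since the known values give $c_2/c_1\approx0.16$ and $c_3/c_2\approx0.14$. We have not determined the true rate. At small $n$, Table I gives much stronger bounds than (35).

## VII. Euclidean time representation

Let $W_n=\sum_{l\ge n}w_l$. All spectral weight lies at $\omega\ge\omega_L(q)$, and $K_1/\omega_L=(\bar n/2\pi)\tan(q/2)$ for $0<q<\pi$. For every $\tau\ge0$, the error made by dropping all states with $2n$ or more spinons therefore satisfies

$$0\le\sum_{l\ge n}\tilde S^{(2l)}(q,\tau)\le\frac{\bar n\,W_n}{2\pi}\,\tan\frac q2\;e^{-\omega_L(q)\tau}. \tag{36}$$

At $\tau=0$ this bounds the error in $I(q)$. Integrating over $\tau$ bounds the error in $\chi(q)$ by $\bar nW_n/[\pi^2\cos^2(q/2)]$.

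By (35), $W_n$ decreases at least geometrically, and Table I gives $W_5\le0.19\%$. Equations (35) and (36) thus control the truncation error of all four quantities studied in Ref. [3], at every order of the expansion. The bounds for $I$, $\chi$, and $\tilde S$ are not uniform as $q\to\pi$, where these quantities themselves diverge.
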